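\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=2pt,topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Eu}{\mathbf{E}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sca}[1]{\left\langle #1\right\rangle}

\title{Isometric foldings and Lie sphere geometry:\\ Robertson's conjecture}
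\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Isometric foldings were introduced by Robertson as a model for folding a Riemannian manifold without stretching it. A conjecture attributed to him states that every folding of the 2-sphere, other than an isometry, can be deformed through foldings into the single fold along the equator. So far this was known for special classes of foldings. We prove the conjecture, for spheres of every dimension. The main tool is the Lie invariance of lifted origami maps, observed by Affolter, Dellinger, M\"uller, Polly and Smeenk, which yields an action of $\Or(n+1,n+1)$ on the foldings of the $n$-sphere. Our deformation keeps the combinatorics of the creases until the last moment, and it also proves the companion conjecture on f-tilings. Moreover, we determine the homotopy type of the space of non-trivial foldings. It is that of the $n$-sphere in the spherical case, and that of a point in the Euclidean and hyperbolic cases.
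\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to solve a problem in the theory of isometric foldings with a symmetry that comes from discrete differential geometry. We give a short account of both subjects, beginning with foldings.

An \emph{isometric folding} is a map between Riemannian manifolds that takes piecewise geodesic paths to piecewise geodesic paths of the same length. The notion is due to Robertson \cite{Rob77}, who also described the set of \emph{creases} of such a map. On a surface the creases form a geodesic graph in which every vertex has even degree, and every second angle at a vertex adds up to $\pi$. Tilings of the sphere $\Sp^2$ with these two properties are called \emph{f-tilings}. Their classification by tile shapes was begun by Breda \cite{Bre92} and continued in a long series of papers, see for example \cite{BS04}.

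Foldings are abundant. By results of Brehm \cite{Bre81} and of Akopyan and Tarasov \cite{AT08}, every 1-Lipschitz map from a finite subset of Euclidean, spherical or hyperbolic space to that space extends to a folding. It is therefore natural to classify foldings only up to \emph{deformation}, that is, up to homotopy through foldings. For the Euclidean plane, where foldings can be rescaled, this goes back to Breda's thesis \cite{Bre89}. The sphere has no rescalings, and here the expected answer is known as \emph{Robertson's conjecture}: every folding of $\Sp^2$ that is not an isometry can be deformed into the \emph{standard folding}
\[
(x,y,z)\mapsto (x,y,|z|).
\]
The best result we know of is due to Breda and Santos \cite{BS10}, who proved the conjecture for special classes of foldings by means of angular conformal deformations. There is also a companion conjecture, that every f-tiling can be deformed into the equator with respect to the Hausdorff metric \cite{AS12}. These are separate questions, since a deformation of f-tilings need not induce a deformation of foldings \cite{AS12}.

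We now turn to the second subject. Planar tilings with the same angle condition are known in statistical mechanics as \emph{t-embeddings} \cite{KLRR22,CLR23}, and the corresponding folding is called the \emph{origami map}. Chelkak, Laslier and Russkikh \cite{CLR21,CLR23} considered the graph of the origami map as a surface in $\R^{2,2}$, and Galashin \cite{Gal24} related such surfaces to the amplituhedron. Affolter, Dellinger, M\"uller, Polly and Smeenk \cite{ADMPS24} interpreted the graph as a congruence of touching spheres in Lorentz space. They concluded that it is an object of \emph{Lie sphere geometry}: it lives in a quadric of signature $(3,3)$, and the class of these congruences is preserved by the whole group $\Or(3,3)$, see \cite[Sections 5 and 12]{ADMPS24}. They did not consider foldings of the sphere or their deformations.

Our starting point is that this Lie quadric is doubly covered by $\Sp^2\times\Sp^2$. Thus the graph of a folding of the sphere also lies in the Lie quadric, and we show that every Lie transformation takes it to the graph of another folding. The non-compact one-parameter subgroups of the Lie group replace the missing rescalings. After a suitable rotation, one of these subgroups drives any given non-trivial folding to the standard one, and its creases to the equator. This proves both conjectures, and the argument works in every dimension.

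Robertson's conjecture says that a certain space of maps is path connected. Since our deformation depends continuously on the folding, we are able to go further and find the homotopy type of this space. The non-trivial foldings of $\Sp^n$ form a space homotopy equivalent to $\Sp^n$. The same transformations show that the corresponding spaces for Euclidean and hyperbolic space are contractible.

Two ingredients have older relatives. That graphs of 1-Lipschitz maps between spheres form a conformally invariant class is well known in pseudo-Riemannian geometry, see \cite{Mes07,DGK18}. Producing new pairs of isometric figures from old ones by a linear operation followed by a normalization is the principle behind the Pogorelov map \cite{Pog73}.

We leave two questions for future work. We show that the non-trivial foldings of $\Sp^n$ with a bounded number of faces form a path connected space, but we do not determine its higher homotopy groups. Also, our transformations do not descend to quotients of the domain, so foldings of flat tori or of closed hyperbolic manifolds require a different argument.

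\subsection{Plan of the paper}

Section~\ref{sec:main} contains the definitions and the statements of the results. In Section~\ref{sec:foldings} we collect the basic properties of foldings. In Section~\ref{sec:lie} we lift spherical foldings to the Lie quadric and construct the action of the Lie transformations. In Section~\ref{sec:boosts} we study one subgroup of these transformations and prove the two conjectures. In Section~\ref{sec:space} we determine the homotopy type of the space of spherical foldings, and in Section~\ref{sec:noncompact} we treat Euclidean and hyperbolic space.

\section{Main results}\label{sec:main}

Throughout, $n\geq 1$ and $M$ is the unit sphere $\Sp^n$, Euclidean space $\Eu^n$ or hyperbolic space $\Hy^n$, with distance $d$. A piecewise geodesic path is defined on a compact interval and has finitely many pieces.

\begin{definition}\label{def:folding}
An \emph{(isometric) folding} is a map $f\colon M\to M$ such that $f\circ\gamma$ is a piecewise geodesic path of unit speed whenever $\gamma$ is. A folding is \emph{trivial} if it is an isometry. We denote the space of foldings by $\F(M)$ and the subspace of non-trivial foldings by $\F^*(M)$.
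\end{definition}

All spaces of maps carry the topology of uniform convergence on compact sets. Hence a path in $\F(M)$ is the same as a homotopy through foldings.

\begin{definition}\label{def:faces}
For a map $f\colon M\to M$ and an isometry $A$ of $M$, let
\[
K_A(f)=\{\xi\in M \mid f(\xi)=A\xi\}.
\]
A \emph{face} of a folding $f$ is a set $K_A(f)$ with non-empty interior. The \emph{crease set} $\Sigma(f)$ is the set of points that are not interior to any face.
\end{definition}

The simplest non-trivial folding is the \emph{fold onto} a closed half-space. It is the identity on the half-space and the reflection in the boundary elsewhere. On $\Sp^n\subset\R^{n+1}$, the fold onto the hemisphere $H_u=\{\xi \mid \xi\cdot u\geq 0\}$ with $u\in\Sp^n$ is
\begin{equation}\label{eq:fold}
\sigma_u(\xi)=\xi-2\min(\xi\cdot u,0)\,u .
\end{equation}
We write points of $\R^{n+1}$ as $\xi=(x,x_0)$ with $x\in\R^n$, and we set $e=(0,1)$. The \emph{standard folding} is $\sigma=\sigma_e$, so that $\sigma(x,x_0)=(x,|x_0|)$. Its crease set is the equator.

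\begin{theorem}\label{th:robertson}
Let $f$ be a non-trivial folding of $\Sp^n$. Then there is a path $(f_s)_{s\in[0,1]}$ in $\F^*(\Sp^n)$ with $f_0=f$ and $f_1=\sigma$. The path can be chosen such that
\begin{enumerate}
\item there is an isotopy $(\varphi_s)_{s\in[0,1)}$ of $\Sp^n$ with $\varphi_0=\id$, such that $\varphi_s$ takes the faces of $f$ to the faces of $f_s$ and is projective on each face,
\item the crease set $\Sigma(f_s)$ depends continuously on $s\in[0,1]$ in the Hausdorff metric.
\end{enumerate}
\end{theorem}

Here \emph{projective} means of the form $\xi\mapsto L\xi/|L\xi|$ with $L$ linear and invertible. For $n=2$ the first assertion is Robertson's conjecture. The f-tilings are the decompositions of $\Sp^2$ into the faces of non-trivial foldings \cite{Rob77,BS10}, and a tiling is identified with the union of its edges. Therefore the two additional properties prove the conjecture in \cite{AS12}.

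\begin{corollary}
Every f-tiling of $\Sp^2$ can be deformed into the equator, continuously in the Hausdorff metric. All tilings before the final one can be taken to be f-tilings with the same combinatorics.
\end{corollary}

\begin{remark}
The deformation never creates a face. Consequently, for every $k\geq2$ the non-trivial foldings of $\Sp^n$ with at most $k$ faces form a path connected space.
\end{remark}

Next we consider all foldings at once. We integrate over $\Sp^n$ with respect to the uniform probability measure.

\begin{definition}\label{def:pole}
Let $f\colon\Sp^n\to\Sp^n$ be a 1-Lipschitz map that is not an isometry. The \emph{pole} of $f$ is
\[
\beta(f)=\frac{b(f)}{|b(f)|}\in\Sp^n,\qquad\text{where}\quad b(f)=\int_{\Sp^n}f(\xi)\,d\xi .
\]
\end{definition}

We show in Lemma~\ref{lem:pole} that $b(f)\neq0$.

\begin{theorem}\label{th:homotopy}
The space $\F(\Sp^n)$ is the topological disjoint union of $\Or(n+1)$ and $\F^*(\Sp^n)$. The maps
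\[
\F^*(\Sp^n)\to\Sp^n,\quad f\mapsto\beta(f),\qquad\qquad \Sp^n\to\F^*(\Sp^n),\quad u\mapsto\sigma_u,
\]
are homotopy equivalences, inverse to each other.
\end{theorem}

In other words, every continuous family of non-trivial foldings can be deformed to a family of single folds. For example, $\F^*(\Sp^2)$ is simply connected and its second homotopy group is $\mathbb Z$.

In the other two geometries a fold can escape to infinity, so the isometries are no longer separated from the other foldings.

\begin{theorem}\label{th:noncompact}
If $M$ is $\Eu^n$ or $\Hy^n$, then $\F(M)$ and $\F^*(M)$ are contractible.
\end{theorem}

The last two theorems may be combined into one statement.

\begin{corollary}\label{cor:short}
For each of the three geometries, the inclusion of $\F(M)$ into the space of all 1-Lipschitz maps $M\to M$ is a homotopy equivalence.
\end{corollary}

\section{Foldings and short maps}\label{sec:foldings}

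\subsection{Short maps}

We call 1-Lipschitz maps \emph{short}. It is immediate from Definition~\ref{def:folding} that foldings are short and that compositions of foldings are foldings. For short maps, pointwise convergence implies uniform convergence on compact sets, and composition is continuous.

We use two standard facts about $M$. First, a distance preserving map from a subset of $M$ to $M$ is the restriction of an isometry. Second, if a short map agrees with an isometry at two points that are joined by a unique shortest segment, then it does so on that segment. Together they show that a short map which preserves the distances between the vertices of a small simplex agrees with an isometry on the simplex.

\subsection{Faces}

The following description of foldings is essentially Robertson's \cite{Rob77}. We include a proof, since finiteness of the number of faces is not part of Definition~\ref{def:folding}.

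\begin{lemma}\label{lem:faces}
If $f$ is a folding of $M$, then every compact set is covered by finitely many faces of $f$. Conversely, if $f\colon M\to M$ is continuous and every compact set is covered by finitely many sets $K_A(f)$, then $f$ is a folding.
\end{lemma}

\begin{proof}
We begin with the converse. Let $\gamma$ be a geodesic segment, covered by the sets $K_{A_i}(f)$ with $i=1,\dots,k$. Two of the geodesics $A_i\circ\gamma$ either coincide or agree at only finitely many parameters. Between consecutive parameters of this kind, the continuous path $f\circ\gamma$ has to follow a single one of these geodesics. Hence it is piecewise geodesic of unit speed.

Now let $f$ be a folding. We claim that every convergent sequence $\xi_k\to p$ has a subsequence that lies in one face. Near $p$ we use coordinates in which $p=0$ and geodesics are straight lines. After passing to a subsequence, there is a basis $e_1,\dots,e_n$ of $\R^n$ such that
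\begin{equation}\label{eq:flag}
\xi_k=\sum_{j} t_{k,j}e_j,\qquad t_{k,j}\geq 0,\qquad t_{k,j+1}\leq\varepsilon_k t_{k,j},\qquad \varepsilon_k\to0 .
\end{equation}
Indeed, this is trivial if $\xi_k=0$ infinitely often. Otherwise we let $e_1$ be a subsequential limit of $\xi_k/|\xi_k|$ and repeat the argument with the components orthogonal to $e_1$.

We construct points $v_0=0,v_1,\dots,v_n$ such that $f$ preserves their distances, and such that $v_j$ is a combination of $e_1,\dots,e_j$ with positive last coefficient. Suppose that $v_0,\dots,v_{j-1}$ have been found, and let $\Delta$ be the simplex they span. After composing with an isometry, $f$ is the identity on $\Delta$. Let $m$ be in the relative interior of $\Delta$. Choose $v_j=m+\varepsilon e_j$ with $\varepsilon>0$ so small that $f$ preserves distances on the segment $[m,v_j]$. Let $a$ and $a'$ be the unit tangent vectors at $m$ of this segment and of its image. As $f$ is short and fixes $\Delta$, the law of cosines gives $a'\cdot w\geq a\cdot w$ for all vectors $w$ tangent to $\Delta$ at $m$, where the product is the Riemannian one. Applying this to $-w$ as well, we get equality. By the law of cosines again, $f$ preserves the distances from $v_j$ to $v_0,\dots,v_{j-1}$.

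The simplex with vertices $v_0,\dots,v_n$ is thus contained in a face. The $j$-th coordinate of $\xi_k$ in the basis $v_1,\dots,v_n$ is a positive multiple of $t_{k,j}$ plus a fixed linear combination of the $t_{k,i}$ with $i>j$. By \eqref{eq:flag} it is non-negative for large $k$, and it tends to zero. So $\xi_k$ eventually lies in the simplex, which proves the claim.

Distinct faces have disjoint interiors, so we can list the faces as $K_1,K_2,\dots$. If a compact set were not covered by finitely many of them, it would contain points $\xi_k\notin K_1\cup\dots\cup K_k$. A convergent subsequence of these points contradicts the claim.
\end{proof}

In particular, a folding of $\Sp^n$ has finitely many faces, and every point of its crease set lies in at least two of them. On a connected open set that avoids the crease set, a folding agrees with a single isometry.

\subsection{The pole}

A map $f\colon\Sp^n\to\Sp^n$ is short if and only if
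\begin{equation}\label{eq:short}
f(\xi)\cdot f(\eta)\geq\xi\cdot\eta\qquad\text{for all }\xi,\eta\in\Sp^n .
\end{equation}
It is classical that such a map is an isometry or has its image in a hemisphere. We need a hemisphere that depends continuously on the map.

\begin{lemma}\label{lem:pole}
Let $f\colon\Sp^n\to\Sp^n$ be short and not an isometry. Then $b(f)\neq0$, and the image of $f$ is contained in $H_{\beta(f)}$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:short} over $\eta$ gives $f(\xi)\cdot b(f)\geq0$. Moreover,
\[
|b(f)|^2=\iint\big(f(\xi)\cdot f(\eta)-\xi\cdot\eta\big)\,d\xi\,d\eta .
\]
The integrand is continuous and non-negative, and it vanishes identically only if $f$ is an isometry.
\end{proof}

\section{Lie lift and Lie transformations}\label{sec:lie}

We equip $V=\R^{n+1}\oplus\R^{n+1}$ with the bilinear form
\[
\sca{(\xi,\eta),(\xi',\eta')}=\xi\cdot\xi'-\eta\cdot\eta' .
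\]
We call the elements of its orthogonal group $\Or(V)\simeq\Or(n+1,n+1)$ \emph{Lie transformations}. Every non-zero isotropic vector is a positive multiple of a unique point of $\Sp^n\times\Sp^n$. A totally isotropic subspace meets $0\oplus\R^{n+1}$ trivially. Hence the totally isotropic subspaces of dimension $n+1$ are exactly the graphs of the maps $A\in\Or(n+1)$.

\begin{definition}
The \emph{Lie lift} of a map $f\colon\Sp^n\to\Sp^n$ is the cone
\[
\Gamma_f=\{r\,(\xi,f(\xi)) \mid r>0,\ \xi\in\Sp^n\}\subset V .
\]
\end{definition}

By \eqref{eq:short}, $f$ is short if and only if $\sca{z,z'}\leq0$ for all $z,z'\in\Gamma_f$. By Lemma~\ref{lem:faces}, a continuous map $f$ is a folding if and only if $\Gamma_f$ lies in finitely many totally isotropic subspaces. Neither condition refers to the splitting of $V$ into domain and target.

\begin{remark}
For $n=2$ the isotropic lines of $V$ form the Lie quadric of \cite{ADMPS24}. Its points represent oriented timelike spheres in $\R^{2,1}$ and their degenerations, and two of these touch if their product vanishes. The Lie lift of a folding therefore assigns a sphere to each vertex of the f-tiling, such that the spheres around each face touch pairwise. This is the contact congruence of \cite{ADMPS24}, with the combinatorics of the f-tiling in place of $\mathbb Z^2$.
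\end{remark}

Let $f$ be a folding and $T\in\Or(V)$. There are unique continuous maps $\rho\colon\Sp^n\to(0,\infty)$ and $\varphi,\psi\colon\Sp^n\to\Sp^n$ such that
\begin{equation}\label{eq:phipsi}
T(\xi,f(\xi))=\rho(\xi)\,\big(\varphi(\xi),\psi(\xi)\big).
\end{equation}

\begin{theorem}\label{th:action}
The map $\varphi$ is a homeomorphism, and $T\cdot f=\psi\circ\varphi^{-1}$ is a folding with Lie lift $T\Gamma_f$. The map $\varphi$ takes the faces of $f$ to the faces of $T\cdot f$ and is projective on each of them. In particular, $\Sigma(T\cdot f)=\varphi(\Sigma(f))$. The resulting action of $\Or(V)$ on $\F(\Sp^n)$ is continuous.
\end{theorem}

\begin{proof}
Since $T$ preserves the form and $f$ is short,
\[
\rho(\xi)\rho(\eta)\big(\varphi(\xi)\cdot\varphi(\eta)-\psi(\xi)\cdot\psi(\eta)\big)=\xi\cdot\eta-f(\xi)\cdot f(\eta)\leq0 .
\]
If $\varphi(\xi)=\varphi(\eta)$, this forces $\psi(\xi)=\psi(\eta)$. Then $(\xi,f(\xi))$ and $(\eta,f(\eta))$ are positive multiples of each other, so $\xi=\eta$. Thus $\varphi$ is injective. Its image is compact, and it is open by invariance of domain. Hence $\varphi$ is a homeomorphism, and $T\cdot f$ is a continuous map with Lie lift $T\Gamma_f$.

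The transformation $T$ permutes the totally isotropic subspaces of dimension $n+1$. If it takes the graph of $A$ to the graph of $B$, then $f(\xi)=A\xi$ is equivalent to $\psi(\xi)=B\varphi(\xi)$. This means that
\[
\varphi(K_A(f))=K_B(T\cdot f).
\]
So $T\cdot f$ is a folding by Lemma~\ref{lem:faces}, and $\varphi$ induces a bijection of faces. On $K_A(f)$, the map $\varphi$ is the normalized first component of $T(\xi,A\xi)$. This component is an invertible linear function of $\xi$.

The identity $\Gamma_{T\cdot f}=T\Gamma_f$ shows that we have a group action. If $T_k\to T$ and $f_k\to f$, then the corresponding maps $\varphi_k,\psi_k$ converge uniformly to $\varphi,\psi$. Since $T_k\cdot f_k$ is short,
\begin{equation}\label{eq:continuity}
d\big((T_k\cdot f_k)(\varphi(\xi)),\psi(\xi)\big)\leq d\big(\varphi(\xi),\varphi_k(\xi)\big)+d\big(\psi_k(\xi),\psi(\xi)\big).
\end{equation}
Hence $T_k\cdot f_k\to T\cdot f$.
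\end{proof}

The action preserves the number of faces, so it preserves $\F^*(\Sp^n)$. The pairs $(R,R')\in\Or(n+1)\times\Or(n+1)$ act by $f\mapsto R'\circ f\circ R^{-1}$. These are the obvious symmetries of the problem. All other Lie transformations mix the domain with the target.

\section{Boosts and the standard folding}\label{sec:boosts}

In the following we write $\xi=(x,x_0)$ and $f(\xi)=(y,y_0)$.

\begin{definition}
For $t\geq0$, the \emph{boost} $D_t\in\Or(V)$ is the map $(x,x_0,y,y_0)\mapsto(x',x_0,y',y_0)$, where
\begin{equation}\label{eq:boost}
x'=x\cosh t+y\sinh t,\qquad y'=x\sinh t+y\cosh t .
\end{equation}
\end{definition}

Equivalently,
\begin{equation}\label{eq:eigen}
x'+y'=\exp(t)\,(x+y),\qquad x'-y'=\exp(-t)\,(x-y).
\end{equation}
Let $\G\subset\F^*(\Sp^n)$ be the space of foldings with image in $H_e$. Since $D_t$ does not change $y_0$, it preserves $\G$. For $f\in\G$ we set
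\[
\mu(f)=\min_{\xi\in\Sp^n}\ \max\big(y_0,\tfrac12|x+y|\big).
\]
This is a continuous function of $f$. It vanishes exactly when $\Gamma_f$ meets the subspace that is contracted by the boosts.

\begin{lemma}\label{lem:boost}
Let $f\in\G$ with $\mu(f)>0$, let $t\geq0$, and set $\delta=2\exp(-t)/\mu(f)$. Then
\[
|(D_t\cdot f)(\eta)-\sigma(\eta)|\leq\delta+\sqrt{2\delta}\qquad\text{for all }\eta\in\Sp^n .
\]
If in addition $x+y\neq0$ for all $\xi\in\Sigma(f)$, then $\Sigma(D_t\cdot f)$ converges to the equator in the Hausdorff metric as $t\to\infty$.
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:phipsi} we have $\varphi(\xi)=(x',x_0)/\rho$ and $\psi(\xi)=(y',y_0)/\rho$. Both are unit vectors, so $|x'|$, $|y'|$ and $y_0$ are at most $\rho$. With \eqref{eq:eigen} this gives
\begin{equation}\label{eq:rho}
\rho\geq\max\big(y_0,\tfrac12\exp(t)\,|x+y|\big)\geq\mu(f).
\end{equation}
As $|x-y|\leq2$, it follows that $|x'-y'|\leq\delta\rho$. Because $y_0\geq0$, we also get
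\[
(y_0-|x_0|)^2\leq|y_0^2-x_0^2|=\big||x'|^2-|y'|^2\big|\leq2\rho\,|x'-y'|\leq2\delta\rho^2 .
\]
Since $\sigma(\varphi(\xi))=(x',|x_0|)/\rho$, we conclude that $|\psi(\xi)-\sigma(\varphi(\xi))|\leq\delta+\sqrt{2\delta}$. This is the first claim.

For the second claim, by compactness there is $c>0$ such that $|x+y|\geq c$ on $\Sigma(f)$. By \eqref{eq:rho}, for $\xi\in\Sigma(f)$ the last coordinate of $\varphi(\xi)$ has absolute value at most $2\exp(-t)/c$. Hence $\Sigma(D_t\cdot f)$ eventually lies in any given neighbourhood of the equator.

Conversely, consider an open ball of small radius $\varepsilon$ centered on the equator. It contains two points at distance $\varepsilon$ that have the same image under $\sigma$. Once $D_t\cdot f$ is at distance less than $\varepsilon/2$ from $\sigma$, it cannot agree with an isometry on this ball. From then on every such ball meets $\Sigma(D_t\cdot f)$.
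\end{proof}

The hypotheses of Lemma~\ref{lem:boost} can be arranged by a rotation of the domain.

\begin{lemma}\label{lem:generic}
Let $h\in\G$. For almost every $R\in\SO(n+1)$, the folding $f=h\circ R^{-1}$ satisfies $x+y\neq0$ on $\Sigma(f)$, and $\mu(f)>0$.
\end{lemma}

\begin{proof}
Let $\tau$ be the reflection in the equator. Two unit vectors $(x,x_0)$ and $(y,y_0)$ satisfy $x+y=0$ if and only if the first is $-(y,y_0)$ or $-\tau(y,y_0)$. Since $\Sigma(f)=R\,\Sigma(h)$, the first condition fails only if
\[
R\eta\in\{-h(\eta),-\tau h(\eta)\}\qquad\text{for some }\eta\in\Sigma(h).
\]
Such a point $\eta$ lies in two faces $K_A(h)$ and $K_B(h)$ with $A\neq B$. Therefore $h(\eta)=A\eta$, and $\eta$ lies in the proper subspace $\ker(A-B)$. As there are finitely many faces, there are finitely many pairs $(W,C)$ of a linear hyperplane $W$ and a map $C\in\Or(n+1)$, such that every bad rotation occurs in one of the sets
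\[
Z=\{(\eta,R) \mid \eta\in W\cap\Sp^n,\ R\in\SO(n+1),\ R\eta=C\eta\}.
\]
The set $Z$ is a smooth bundle over $\Sp^{n-1}$ with fibre $\SO(n)$. Its dimension is
\[
n-1+\dim\SO(n)=\dim\SO(n+1)-1,
\]
so its projection to $\SO(n+1)$ has measure zero.

Now let $R$ be a rotation for which the first condition holds. Outside $\Sigma(f)$ the map $f$ is open, and its image lies in $H_e$. Hence $y_0>0$ outside $\Sigma(f)$, while $x+y\neq0$ on $\Sigma(f)$. Thus $\mu(f)>0$.
\end{proof}

We can now prove Robertson's conjecture.

\begin{proof}[Proof of Theorem~\ref{th:robertson}]
Choose $R'\in\SO(n+1)$ with $R'\beta(f)=e$. Then $h=R'\circ f$ lies in $\G$ by Lemma~\ref{lem:pole}. Choose $R$ for $h$ as in Lemma~\ref{lem:generic}. Let $(T_s)_{s\in[0,1)}$ be a path in $\Or(V)$ that first runs from the identity to $(R,R')$ inside $\SO(n+1)\times\SO(n+1)$, and then runs through $D_t\circ(R,R')$ for $t\in[0,\infty)$. Set $f_s=T_s\cdot f$ for $s<1$, and $f_1=\sigma$.

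By Theorem~\ref{th:action}, the path $f_s$ is continuous on $[0,1)$, and the maps $\varphi_s$ defined by \eqref{eq:phipsi} form an isotopy with property (i). In particular, $\Sigma(f_s)=\varphi_s(\Sigma(f))$ is continuous on $[0,1)$ as well. By Lemma~\ref{lem:boost}, both $f_s$ and $\Sigma(f_s)$ are continuous at $s=1$.
\end{proof}

\section{The space of spherical foldings}\label{sec:space}

The rotation in Lemma~\ref{lem:generic} was chosen for one folding at a time. For families we need another way to make $\mu$ positive. We fold the rim of the hemisphere inwards, at the cost of additional creases.

\begin{lemma}\label{lem:contractible}
The space $\G$ is contractible.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_{2n}$ be the vectors of an orthonormal basis of $e^\perp$ together with their negatives. For $\theta\in[0,\pi/4]$ set
\[
u_j=e\cos\theta+w_j\sin\theta,\qquad c_\theta=\sigma_{u_{2n}}\circ\dots\circ\sigma_{u_1}.
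\]
The foldings $c_\theta$ depend continuously on $\theta$, and $c_0=\sigma$ is the identity on $H_e$. Since $u_j\cdot e>0$, Equation~\eqref{eq:fold} shows that $\sigma_{u_j}$ strictly increases the last coordinate of every point that it moves. Therefore $c_\theta(H_e)\subset H_e$.

Suppose that $\theta>0$, that $\xi\in H_e$, and that $c_\theta(\xi)$ lies on the equator. Then $\xi$ lies on the equator and is moved by none of the $2n$ folds. This means $\xi\cdot w_j\geq0$ for all $j$, which is impossible for a unit vector in $e^\perp$. Hence $c_\theta$ maps $H_e$ into its interior, and $\mu(c_\theta\circ f)>0$ for all $f\in\G$.

We contract $\G$ in two steps. The first is $f\mapsto c_\theta\circ f$ for $\theta\in[0,\pi/4]$. The second is
\[
f\mapsto D_t\cdot(c_{\pi/4}\circ f),\qquad t\in[0,\infty],
\]
with value $\sigma$ at $t=\infty$. Both steps stay in $\G$. The second is jointly continuous for finite $t$ by Theorem~\ref{th:action}. It is jointly continuous at $t=\infty$ by Lemma~\ref{lem:boost}, because $\mu(c_{\pi/4}\circ f)$ is a positive continuous function of $f$.
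\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:homotopy}]
Isometries are surjective, whereas a non-trivial folding misses an open hemisphere by Lemma~\ref{lem:pole}. So $\Or(n+1)$ and $\F^*(\Sp^n)$ are at uniform distance at least $\pi/2$, which proves the first claim.

The map $\beta$ is continuous, and $\beta(\sigma_u)=u$ by symmetry. It remains to show that $f\mapsto\sigma_{\beta(f)}$ is homotopic to the identity of $\F^*(\Sp^n)$. Consider
\[
\mathcal E=\{(u,f)\in\Sp^n\times\F^*(\Sp^n) \mid f(\Sp^n)\subset H_u\},
\]
with its projection to $\Sp^n$, and the map $P\colon\mathcal E\to\mathcal E$ given by $P(u,f)=(u,\sigma_u)$. We first show that $P$ is homotopic to the identity.

Let $U_1,U_2\subset\Sp^n$ be the complements of two distinct points. On $U_i$ there is a continuous choice of rotations $R_u$ with $R_ue=u$. The map $(u,f)\mapsto(u,R_u^{-1}\circ f)$ identifies the part of $\mathcal E$ over $U_i$ with $U_i\times\G$. By Lemma~\ref{lem:contractible}, there is a fibre preserving homotopy $(h^i_s)_{s\in[0,1]}$ over $U_i$ from the identity to a map that is constant on each fibre.

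Choose continuous functions $\chi_i\colon\Sp^n\to[0,1]$ with support in $U_i$ and $\max(\chi_1,\chi_2)=1$. Define $k_i\colon\mathcal E\to\mathcal E$ by $k_i(u,f)=h^i_{\chi_i(u)}(u,f)$ over $U_i$, and as the identity elsewhere. The composition $k=k_2\circ k_1$ is homotopic to the identity. It is constant on each fibre, since over each $u$ one of the two factors is. Therefore $k=k\circ P$, and
\[
P\simeq k\circ P=k\simeq\id .
\]

By Lemma~\ref{lem:pole}, the map $f\mapsto(\beta(f),f)$ takes $\F^*(\Sp^n)$ into $\mathcal E$. We follow it by the homotopy from $\id$ to $P$ and then project to the second factor. This gives a homotopy from the identity to $f\mapsto\sigma_{\beta(f)}$.
\end{proof}

\begin{remark}
Fix $\xi\in\Sp^n$. The points $f(\xi)$ and $\beta(f)$ are never antipodal, by Lemma~\ref{lem:pole}. Hence the evaluation $f\mapsto f(\xi)$ is homotopic to $\beta$, and it is also a homotopy equivalence $\F^*(\Sp^n)\to\Sp^n$.
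\end{remark}

\section{Euclidean and hyperbolic foldings}\label{sec:noncompact}

We use the model
\[
M=\{(x,x_0)\in\R^n\times\R \mid \kappa|x|^2+x_0^2=1,\ x_0>0\},
\]
with $\kappa=0$ for $\Eu^n$ and $\kappa=-1$ for $\Hy^n$. In both cases $x$ is a global coordinate on $M$. Let $B_k$ be the closed ball of radius $k$ around $e=(0,1)$. As in Section~\ref{sec:space}, we first shrink the image by additional folds and then apply the boosts.

\subsection{Bounded images}

\begin{lemma}\label{lem:crumple}
There is a path $(c^r)_{r\in[0,\infty]}$ in $\F(M)$ such that $c^0(M)\subset B_1$ and $c^\infty=\id$.
\end{lemma}

\begin{proof}
The fold onto a half-space with $e$ in its interior strictly decreases the distance to $e$ of every point that it moves. For $k\geq1$, choose a compact convex polytope that contains $B_{k-1}$ in its interior and lies in the interior of $B_k$. Compose the folds onto its defining half-spaces. This composition fixes $B_{k-1}$ pointwise, maps every ball around $e$ into itself, and brings every point outside the polytope strictly closer to $e$. On the compact shell $k\leq d(e,\cdot)\leq k+1$ the gain has a positive lower bound. Hence some power $g_k$ of the composition maps $B_{k+1}$ into $B_k$.

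Define $g_k^r$ like $g_k$, but with each bounding hyperplane moved away from $e$ by the distance $r$ along its perpendicular through $e$. Since $g_j^r$ is the identity on $B_k$ for $j>k$, there is a well-defined folding $c^r$ with
\[
c^r=g_1^r\circ g_2^r\circ\dots\circ g_k^r\qquad\text{on }B_k .
\]
On $B_k$ it depends continuously on $r$, and it is the identity for $r\geq k$. Finally, $c^0(B_k)\subset B_1$ for every $k$.
\end{proof}

\subsection{Boosts}

Let $f$ be a folding with image in $B_1$, let $t\geq0$, and define $x',y'$ by \eqref{eq:boost}. Since $|x'|^2-|y'|^2=|x|^2-|y|^2$, we may set
\[
N(\xi)=\kappa|x'|^2+x_0^2=\kappa|y'|^2+y_0^2 .
\]
On the open set $\Omega=\{\xi\in M \mid N(\xi)>0\}$ we obtain two maps to $M$,
\[
\varphi(\xi)=\frac{(x',x_0)}{\sqrt{N(\xi)}},\qquad\psi(\xi)=\frac{(y',y_0)}{\sqrt{N(\xi)}} .
\]
In the Euclidean case $N=1$. In the hyperbolic case $\Omega$ may be a proper subset of $M$, and we have to check that it still parametrizes all of $M$.

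\begin{lemma}\label{lem:noncompactboost}
The map $\varphi\colon\Omega\to M$ is a homeomorphism, and $f_t=\psi\circ\varphi^{-1}$ is a folding. It depends continuously on $(f,t)$ and satisfies $f_0=f$. As $t\to\infty$ it converges to the identity, uniformly on compact sets and uniformly in $f$.
\end{lemma}

\begin{proof}
Let $q=d^2$ if $\kappa=0$, and $q=\cosh d$ if $\kappa=-1$. The boost preserves the form $x\cdot\tilde x-y\cdot\tilde y$. Therefore, for $\xi,\eta\in\Omega$,
\begin{equation}\label{eq:defect}
\sqrt{N(\xi)N(\eta)}\,\Big(q\big(\varphi(\xi),\varphi(\eta)\big)-q\big(\psi(\xi),\psi(\eta)\big)\Big)=q(\xi,\eta)-q\big(f(\xi),f(\eta)\big)\geq0 .
\end{equation}
Thus $\varphi(\xi)=\varphi(\eta)$ implies $\psi(\xi)=\psi(\eta)$. Undoing the boost, we see that $\xi$ and $\eta$ are proportional, hence equal. So $\varphi$ is injective.

Next we show that $\varphi$ is proper. The compact sets $C_a=\{\xi\in M \mid |x|\leq ax_0\}$, with $a>0$ and $a|\kappa|<1$, exhaust $M$. Consider the closed set of all $\xi\in M$ with $|x'|\leq ax_0$. On this set
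\begin{equation}\label{eq:bounds}
N(\xi)\geq1+\kappa a^2>0,\qquad |x|\leq\frac{a+|y|}{1-a|\kappa|}.
\end{equation}
The first bound holds because $x_0\geq1$. For the second, \eqref{eq:boost} gives $|x|\leq|x'|+|y|\leq ax_0+|y|$, and we have $x_0\leq1+|\kappa||x|$. By the first bound, the set lies in $\Omega$ and equals $\varphi^{-1}(C_a)$. By the second it is compact, since $y$ is bounded.

By Brouwer's theorem, the bounded continuous map $x\mapsto-y\tanh t$ of $\R^n$ has a fixed point. There $x'=0$, so $\Omega$ is not empty. The image of $\varphi$ is open by invariance of domain and closed by properness. Hence $\varphi$ is a homeomorphism onto $M$.

The compact set $\varphi^{-1}(C_a)$ is covered by finitely many faces $K$ of $f$. For $\xi,\eta\in K\cap\Omega$ the right hand side of \eqref{eq:defect} vanishes, so $f_t$ agrees with an isometry on $\varphi(K\cap\Omega)$. By Lemma~\ref{lem:faces}, $f_t$ is a folding. Clearly $f_0=f$.

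A given point $\xi\in\Omega$ remains in $\Omega$ under small changes of $(f,t)$, and $\varphi(\xi)$ and $\psi(\xi)$ change continuously. The estimate \eqref{eq:continuity} then gives pointwise continuity in $(f,t)$, which suffices for short maps.

Finally, by \eqref{eq:eigen} the first $n$ coordinates of $\varphi(\xi)$ and $\psi(\xi)$ differ by $\exp(-t)(x-y)/\sqrt{N(\xi)}$. If $\varphi(\xi)\in C_a$, then \eqref{eq:bounds} bounds this by $\exp(-t)$ times a constant that depends only on $a$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:noncompact}]
The maps $f\mapsto c^r\circ f$ from Lemma~\ref{lem:crumple} deform $\F(M)$ into the set of foldings with image in $B_1$. Lemma~\ref{lem:noncompactboost} contracts this set to the identity map inside $\F(M)$. Hence $\F(M)$ is contractible.

Fix a geodesic ray starting at $e$. Let $\sigma^r$ be the fold onto the half-space that contains $e$ and whose boundary meets the ray orthogonally at distance $r\geq1$, and let $\sigma^\infty=\id$. For finite $r$ and any folding $f$, the folding $\sigma^r\circ f$ is not surjective, so it is non-trivial. Therefore the identity of $\F^*(M)$ is homotopic within $\F^*(M)$ to the map $f\mapsto\sigma^1\circ f$. This map extends to a map $\F(M)\to\F^*(M)$ on a contractible space, so it is null-homotopic.
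\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
For $u\in M$ and $\lambda\in[0,1]$, let $m_{u,\lambda}$ be the map that moves each point along its geodesic to $u$, multiplying the distance to $u$ by $\lambda$. In polar coordinates one sees that this map is short on $\Eu^n$, on $\Hy^n$, and on the hemisphere $H_u\subset\Sp^n$.

For $\Eu^n$ and $\Hy^n$, the homotopy $f\mapsto m_{e,\lambda}\circ f$ contracts the space of short maps, and the claim follows from Theorem~\ref{th:noncompact}.

For $\Sp^n$, Lemma~\ref{lem:pole} shows that $\Or(n+1)$ is open and closed in the space of short maps. On its complement, $f\mapsto m_{\beta(f),\lambda}\circ f$ deforms $f$ to the constant map with value $\beta(f)$. Hence $\beta$ is a homotopy equivalence from this complement to $\Sp^n$. By Theorem~\ref{th:homotopy}, so is its restriction to $\F^*(\Sp^n)$. It follows that the inclusion is a homotopy equivalence.
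\end{proof}

\end{document}
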